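\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Fthree}{\mathbb{F}_3}
\newcommand{\Pt}{\texttt{Pt}}
\newcommand{\Scott}{\mathbb{S}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{npar}[theorem]{\unskip}

\begin{document}

\title{A totally categorical abstract elementary class\\ not eventually axiomatizable in $L_{\infty,\kappa}$}
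\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every regular cardinal $\kappa$ we construct an abstract elementary class with L\"owenheim--Skolem number $\kappa$, categorical in all cardinals $\geqslant\kappa$, that is equivalent neither to the category of $\kappa$-points of a $\kappa$-topos nor to the category of models of an $L_{\infty,\kappa}$-theory, even after a set of models is discarded on each side. This L\"owenheim--Skolem number is the least possible. The proof exhibits a sequence of strong embeddings that would converge in any axiomatization, although no strong embedding can be its limit.

We also extend Henry's theorem on sets of cardinality at least $\lambda$ to every abstract elementary class $\Kcal$ with arbitrarily large models: for $\lambda>\LS(\Kcal)$, the models of cardinality at least $\lambda$ are axiomatizable in $L_{\infty,\kappa}$, up to equivalence of categories, exactly when $\kappa\geqslant\lambda$.
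\end{abstract}

\section{Introduction}

An abstract elementary class (AEC) that has no infinitary axiomatization in its own signature may acquire one when it is replaced by an equivalent category. For instance, every AEC with intersections is equivalent to the category of points of a topos \cite[\S\S3--4]{LRV}. Whether this holds for all AECs was a question of Rosick\'y (see \cite[\S5]{BR}). Henry \cite{Henry} answered it. He showed that for a regular cardinal $\kappa<\lambda$, the category $Set^m_{\geqslant\lambda}$ of sets of size at least $\lambda$ and injections is not equivalent to the $\kappa$-points of a $\kappa$-topos, nor to the models and elementary embeddings of an $L_{\infty,\kappa}$-theory.

That example becomes axiomatizable once the small sets are put back, and its L\"owenheim--Skolem number is larger than $\kappa$. So it leaves the following question, which we answer here.

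\bigskip

\emph{Can an AEC fail to be axiomatizable for a reason other than a lack of small models? Can this happen to a class with countable L\"owenheim--Skolem number that has just one model in each infinite cardinality?}

\bigskip

Throughout, $\kappa$ is an infinite regular cardinal, and \emph{$\kappa$-small} means of cardinality less than $\kappa$. Signatures are many-sorted, of any size, with $\kappa$-small arities. By an \emph{$L_{\infty,\kappa}$-category} we mean one of the following:
\begin{itemize}
\item[(a)] the models of a sentence of $L_{\infty,\kappa}$, with all homomorphisms;
\item[(b)] the models of an $L_{\infty,\kappa}$-theory, with the $L_{\infty,\kappa}$-elementary embeddings.
\end{itemize}
A category is \emph{$\kappa$-axiomatizable} if it is equivalent to an $L_{\infty,\kappa}$-category. The category of $\kappa$-points of a $\kappa$-topos is $\kappa$-axiomatizable (see \ref{par:points}); for $\kappa=\omega$ these are the categories of points of Grothendieck toposes.

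Two categories are \emph{eventually equivalent} if they become equivalent when a set of isomorphism classes of objects is removed from each. We call an equivalence between the remaining full subcategories an \emph{eventual equivalence}. An AEC $\Kcal$ is regarded as a category with its strong embeddings, and $\Kcal_{\geqslant\lambda}$ consists of its models of cardinality at least $\lambda$. We refer to \cite{Baldwin} for the basic theory. Our main result is:

\begin{theorem}\label{Th:main}
For every regular $\kappa$ there is an AEC $\Kcal_\kappa$ such that:
\begin{enumerate}
\item $\LS(\Kcal_\kappa)=\kappa$, and $\Kcal_\kappa$ is categorical in every cardinal $\geqslant\kappa$. It has amalgamation, joint embedding and no maximal models.
\item $\Kcal_\kappa$ is not eventually equivalent to any $L_{\infty,\kappa}$-category.
\end{enumerate}
\end{theorem}

It is known that every AEC with $\LS(\Kcal)<\kappa$ is $\kappa$-axiomatizable (see \ref{par:positive}). So the L\"owenheim--Skolem number is optimal, and the classes $(\Kcal_\kappa)_{\geqslant\lambda}$ give examples for all larger values.

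Henry also treated vector spaces and algebraically closed fields, and left open which assumptions on a class his argument requires \cite[\S5]{Henry}. It turns out that his conclusion needs only arbitrarily large models.

\begin{theorem}\label{Th:tails}
Let $\Kcal$ be an AEC with arbitrarily large models, let $\lambda>\LS(\Kcal)$, and let $\kappa$ be regular. Then $\Kcal_{\geqslant\lambda}$ is $\kappa$-axiomatizable if and only if $\kappa\geqslant\lambda$.
\end{theorem}

Finally, one may ask for an axiomatization of the objects alone, leaving the strong substructure relation arbitrary. Let $\Ocal_\kappa$ be the class of linear orders of cofinality $\kappa$, in which the strong suborders are the cofinal ones. It is an AEC with L\"owenheim--Skolem number $\kappa$. In Section~\ref{sec:generalizations} we prove:

\begin{theorem}\label{Th:objects}
Let $\Kcal'$ be an AEC. Suppose that $\Kcal'$ is eventually equivalent to $\Ocal_\kappa$, or that $\kappa=\omega$ and $\Kcal'$ is eventually equivalent to $\Kcal_\omega$. Then $\Kcal'$ has arbitrarily large models with an $L_{\infty,\kappa}$-elementary extension outside $\Kcal'$.
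\end{theorem}

All three are theorems of ZFC. The idea of studying an unknown axiomatization through the supports of elements of set-valued functors is Henry's. It was later applied to Hilbert spaces in \cite{LRVHilbert} and \cite{CT}. Those papers show that there is no faithful functor to sets preserving directed colimits, an obstruction that cannot occur for an AEC. The structures in $\Kcal_\kappa$ are in the spirit of the Hart--Shelah example \cite{HS}. For $\kappa=\omega$, what we prove about them is a failure of finite character (see \cite{Kueker}) that survives every change of presentation. Classes such as $\Ocal_\kappa$ come from Shelah's cofinality quantifier, and their definability with a fixed underlying set is discussed in \cite[\S2]{BV} and \cite{Boney}.

\section{Equivalences with a category of models}\label{sec:continuity}

\begin{npar}\label{par:points}
Adding a relation symbol for each formula in a given set turns the maps preserving these formulas into homomorphisms. So type (a) covers embeddings, and elementary embeddings for any set-sized fragment.

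It also covers the $\kappa$-points of a $\kappa$-topos, that is, the points whose inverse image preserves $\kappa$-small limits. Take as a site a small generating full subcategory $C$ closed under $\kappa$-small limits. Points correspond to left exact, cover-preserving functors $C\to Set$. If such a functor preserves $\kappa$-small limits, it is a $\kappa$-filtered colimit of representables. The inverse image is then a $\kappa$-filtered colimit of functors $Hom(c,-)$, and it preserves $\kappa$-small limits too. Hence the $\kappa$-points are the functors $C\to Set$ preserving covers and $\kappa$-small limits. These are the models of a sentence of $L_{\infty,\kappa}$ with one sort for each object of $C$.
\end{npar}

\begin{npar}\label{par:positive}
If $\LS(\Kcal)<\kappa$, then $\Kcal$ is $\kappa$-accessible, and its $\kappa$-presentable objects are its $\kappa$-small models (see \cite[\S3]{LRV}). So $M\mapsto Hom(-,M)$ identifies $\Kcal$ with the category of $\kappa$-flat presheaves on the $\kappa$-small models, which is of type (a) \cite[4.3.2]{MP}.

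In this signature the condition $|M|\geqslant\lambda$ is expressible in $L_{\infty,\kappa}$ for all $\lambda\leqslant\kappa$. For $\lambda<\kappa$ it says that some $\kappa$-small model of size at least $\lambda$ maps to $M$. For $\lambda=\kappa$ it says that every $A\to M$ with $A$ $\kappa$-small factors through a non-surjective $A\to A'$ with $A'$ $\kappa$-small. This proves the ``if'' part of Theorem~\ref{Th:tails}.
\end{npar}

\begin{npar}
From now on ``elementary'' means $L_{\infty,\kappa}$-elementary, formulas having $\kappa$-small sets of free variables. We use three standard facts (see \cite{Dickmann}).
\begin{itemize}
\item The Tarski--Vaught test holds, with $\kappa$-small tuples.
\item The union of a $\kappa$-directed system of elementary embeddings is an elementary extension of each term.
\item Let $\chi=\chi^{<\kappa}$ bound the size of the signature and the number of subformulas of a sentence $\phi$. In a model of $\phi$ of size at least $\chi$, each $\kappa$-small subset lies in a substructure of size $\chi$ satisfying $\phi$.
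\end{itemize}

In a category of type (a), $\kappa$-directed colimits need not be computed on underlying sets. We show that enough of them are.
\end{npar}

\begin{definition}
Let $\Kcal$ be an AEC and $\theta\geqslant\kappa+\LS(\Kcal)$. A strong embedding $M\to N$ is \emph{$\theta$-locally invertible} if on each subset of $M$ of size at most $\theta$ it agrees with some isomorphism $M\to N$.

A functor $G$ from $\Kcal_{\geqslant\theta}$ to the structures and homomorphisms of some signature is \emph{weakly $\kappa$-continuous} if:
\begin{itemize}
\item[(C1)] When $|M|>\theta$, each $\kappa$-small subset of $G(M)$ lies in the image of $G(M_0)$ for some strong submodel $M_0\leqslant M$ of size $\theta$.
\item[(C2)] When $M$ is a $\kappa$-directed union of strong submodels $M_i$ of size $>\theta$, and the inclusions $M_i\to M_j$ are $\theta$-locally invertible, $G(M)$ is the union of the images of the $G(M_i)$.
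\end{itemize}
\end{definition}

A functor preserving $\kappa$-directed colimits is weakly $\kappa$-continuous. Condition (C1) has the following consequence:
\begin{itemize}
\item[(C3)] If $m:M\to N$ is $\theta$-locally invertible and $|M|>\theta$, then $G(m)$ is an elementary embedding.
\end{itemize}
Indeed, $G(m)$ agrees on each $\kappa$-small set with an isomorphism. We will usually write $me$ for $G(m)(e)$.

\begin{prop}\label{Prop:continuity}
Let $G$ be an eventual equivalence from an AEC $\Kcal$ to an $L_{\infty,\kappa}$-category $\Mcal$. For all large $\theta$, the functor $G$ is defined and weakly $\kappa$-continuous on $\Kcal_{\geqslant\theta}$.
\end{prop}

\begin{proof}
Choose an infinite $\chi=\chi^{<\kappa}$ such that all objects of $\Mcal$ of size at least $\chi$ are in the essential image of $G$. In type (a), let $\chi$ also bound the signature and the number of subformulas. Since $G$ is injective on isomorphism classes, for large $\theta$ every $M\in\Kcal_{\geqslant\theta}$ is in the domain of $G$ and satisfies $|G(M)|>\chi$.

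Suppose that $M=\bigcup M_i$ is a $\kappa$-directed union in $\Kcal_{\geqslant\theta}$ and that the maps $G(M_i)\to G(M_j)$ are elementary. The union $N$ of the $G(M_i)$ belongs to $\Mcal$ and is their colimit there. As $|N|>\chi$, it is in the essential image of $G$. Equivalences preserve colimits, so
\begin{equation}\label{eq:union}
G(M)\text{ is the union of the images of the }G(M_i).
\end{equation}

In type (b), condition (C1) is \eqref{eq:union} for the system of all strong submodels of size $\theta$. In type (a), put the given subset of $G(M)$ in a substructure of size $\chi$ that belongs to $\Mcal$. Up to isomorphism its inclusion is $G(n)$, for some $n:M_1\to M$ with $|M_1|<\theta$. The map $n$ factors through a strong submodel of size $\theta$, which gives (C1). In both types, (C2) now follows from (C3) and \eqref{eq:union}.
\end{proof}

\section{The class $\Kcal_\kappa$}\label{sec:class}

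\begin{npar}
For $\beta<\kappa$ let $b_\beta:\kappa\to\Fthree$ be the indicator function of $[0,\beta)$, and let $B\subset\Fthree^\kappa$ be the linear span of the $b_\beta$. Call a function on an ordinal a \emph{step function} if it is constant on each piece of a finite partition into intervals. Then $B$ consists of the step functions that are eventually zero. It has cardinality $\kappa$, and it does not contain the constant function $1$.

The group $\Sym(\Fthree)^\kappa$ acts coordinatewise on $\Fthree^\kappa$. Put
\[ \Gamma=\{g\in\Sym(\Fthree)^\kappa \mid gB\subset B\}. \]
Applying $g$ to the multiples of the $b_\beta$, one sees that $g\in\Gamma$ if and only if $g$ is a step function on every $[0,\beta)$ with $\beta<\kappa$, and $g_\alpha(0)=0$ for all large $\alpha$. So $\Gamma$ is a group. It contains the translations by elements of $B$, multiplication by $-1$, and every $g$ that is trivial in all but one coordinate.
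\end{npar}

\begin{npar}
To a set $X$ we attach a structure $M(X)$. One should picture an array with rows $X$, columns $\kappa$, and three points in each cell. There are four kinds of elements:
\begin{itemize}
\item the \emph{rows} $x\in X$;
\item the \emph{points} $(x,\alpha,t)\in X\times\kappa\times\Fthree$;
\item the \emph{row sections} $(x,b)\in X\times B$;
\item the \emph{column sections} $(\alpha,u)$, where $\alpha<\kappa$ and $u:X\to\Fthree$ has finite support.
\end{itemize}
The signature has a predicate for each kind and, for each $\alpha<\kappa$, a predicate for the points and column sections of column $\alpha$. It has three more relations:
\begin{itemize}
\item one attaches each point and each row section to its row;
\item one says that a section \emph{passes through} a point: $(x,b)$ passes through the points $(x,\alpha,b(\alpha))$, and $(\alpha,u)$ through the points $(x,\alpha,u(x))$;
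\item one holds of $(\alpha,u)$, $(\alpha,v)$ and $x$ when $u$ and $v$ differ at $x$ and nowhere else.
\end{itemize}
The zero sections are not named. An injection $j:X\to Y$ induces a \emph{standard} embedding $M(j)$, which extends column sections by zero. For $X\subset Y$ we use it to regard $M(X)$ as a substructure of $M(Y)$.
\end{npar}

\begin{lemma}\label{lemma:embeddings}
An embedding $m:M(X)\to M(Y)$ amounts to an injection $f:X\to Y$, elements $g_x\in\Gamma$ for $x\in X$, and functions $h_y\in\Fthree^\kappa$ for $y\in Y\setminus f(X)$, such that for each $\alpha$ only finitely many of the values $g_{x,\alpha}(0)$ and $h_y(\alpha)$ are nonzero. It is given by
\[ x\mapsto fx,\quad (x,\alpha,t)\mapsto(fx,\alpha,g_{x,\alpha}(t)),\quad (x,b)\mapsto(fx,g_xb),\quad(\alpha,u)\mapsto(\alpha,u'), \]
where $u'(fx)=g_{x,\alpha}(u(x))$ and $u'(y)=h_y(\alpha)$. If $f$ is bijective, then $m$ is an isomorphism.
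\end{lemma}

\begin{proof}
An embedding induces an injection $f$ on rows and a bijection $g_{x,\alpha}$ on each cell. It must send $(x,b)$ to $(fx,g_xb)$, so $g_x\in\Gamma$. The formula for $u'(fx)$ is forced in the same way. Any two sections of a column are joined by finitely many changes at a single row. By the ternary relation, $u'(y)$ is therefore independent of $u$ for $y\notin f(X)$, and this defines $h_y$. The finiteness condition says that the image of $(\alpha,0)$ has finite support.

Conversely, for any such data the formulas define an injection that preserves and reflects all the relations. If $f$ is bijective, then $f^{-1}$ and the $g_x^{-1}$ define its inverse.
\end{proof}

We call $h_y$ the \emph{trace} of $m$ on the row $y$. Two sections \emph{meet} if they pass through a common point.

\begin{definition}
$\Kcal_\kappa$ is the class of structures isomorphic to some $M(X)$ with $|X|\geqslant\kappa$. We put $M\leqslant N$ when $M$ is a substructure of $N$ and every row of $N$ outside $M$ carries a row section that meets all the column sections of $M$.
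\end{definition}

In other words, an embedding is strong if and only if all its traces belong to $B$. Standard embeddings are strong.

\begin{prop}\label{Prop:AEC}
$\Kcal_\kappa$ is an AEC with the properties in Theorem~\ref{Th:main}(1). For $\theta\geqslant\kappa$, every strong embedding between models of the same size $>\theta$ is $\theta$-locally invertible.
\end{prop}

\begin{proof}
We first observe:
\begin{equation}\label{eq:straight}
\begin{gathered}
\text{every strong embedding } M(X)\to M(Y)\\
\text{extends to an isomorphism } M(X\sqcup Z)\to M(Y).
\end{gathered}
\end{equation}
Indeed, take $Z=Y\setminus f(X)$, and for $z\in Z$ let $g_z$ be the translation by $h_z\in B$.

By its definition, $\leqslant$ is a partial order invariant under isomorphism. If $M_1\subset M_2$ are in $\Kcal_\kappa$, then by Lemma~\ref{lemma:embeddings} every point and row section of $M_2$ on a row of $M_1$ belongs to $M_1$. This gives coherence.

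For the chain axioms it suffices to consider continuous chains $(M_i)_{i<\delta}$. By \eqref{eq:straight} and induction, such a chain is isomorphic to a chain $(M(X_i))_{i<\delta}$ of standard inclusions. Since column sections have finite support, its union is $M(\bigcup X_i)$, a strong extension of each term. Suppose next that $M_i\leqslant N$ for all $i$, and let $y$ be a row of $N$ outside $M=\bigcup M_i$. The inclusions $M\to N$ and $M_0\to N$ have the same trace on $y$. So $M\leqslant N$.

We have $|M(X)|=|X|$ for $|X|\geqslant\kappa$, and each $A\subset M(X)$ lies in some $M(X_0)$ with $X_0\subset X$ and $|X_0|=|A|+\kappa$. This gives the L\"owenheim--Skolem number and categoricity. Amalgamation follows from \eqref{eq:straight}, and the other two properties are clear.

By \eqref{eq:straight} it is enough to prove the last assertion for $M(j)$, where $j:X\to Y$ and $|X|=|Y|>\theta$. There it holds because the restriction of $j$ to a set of size $\theta$ extends to a bijection $X\to Y$.
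\end{proof}

\begin{npar}\label{par:mb}
Let $X^+=X\sqcup\{*\}$. For $b\in B$ let
\[ m_b:M(X)\to M(X^+) \]
be the strong embedding in which $f$ is the inclusion, all $g_x$ are trivial, and the trace on $*$ is $b$. For $g\in\Gamma$ let $\hat g$ be the automorphism of $M(X^+)$ acting by $g$ on the row $*$ and trivially on the other rows. Then
\begin{equation}\label{eq:equivariance}
\hat g\circ m_b=m_{gb}.
\end{equation}
As $\beta$ tends to $\kappa$, the maps $m_{b_\beta}$ converge pointwise to the embedding with trace $1$, which is not strong. In Section~\ref{sec:computing} we show that they converge in every other presentation of the class as well:
\end{npar}

\begin{prop}\label{Prop:limit}
Let $G$ be a weakly $\kappa$-continuous functor on $(\Kcal_\kappa)_{\geqslant\theta}$, and let $|X|>\theta$. For each $e\in G(M(X))$, the element $m_{b_\beta}e$ takes the same value $\ell(e)$ for all sufficiently large $\beta<\kappa$.
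\end{prop}

\begin{cor}\label{Cor:notfull}
The map $\ell:G(M(X))\to G(M(X^+))$ is an elementary embedding. If $G$ is faithful, there is no strong embedding $n$ with $G(n)=\ell$.
\end{cor}

\begin{proof}
Since $\kappa$ is regular, $\ell$ agrees on each $\kappa$-small set with some $G(m_{b_\beta})$. These maps are elementary by Proposition~\ref{Prop:AEC} and (C3), so $\ell$ is elementary.

For $\alpha<\kappa$ let $r_\alpha\in\Gamma$ act by $t\mapsto2-t$ in coordinate $\alpha$ and trivially elsewhere. The only fixed point of $t\mapsto 2-t$ is $1$. We have $r_\alpha b_\beta=b_\beta$ for $\beta>\alpha$, so \eqref{eq:equivariance} gives $G(\hat r_\alpha)\circ\ell=\ell$.

Suppose that $G$ is faithful and $\ell=G(n)$. Then $\hat r_\alpha\circ n=n$ for every $\alpha$. The row $*$ is not in the image of $n$, because $\hat r_\alpha$ moves some of its points. So $n$ has a trace on $*$, and this trace is fixed by every $r_\alpha$. It is therefore the constant function $1$, which is not in $B$. This contradicts the assumption that $n$ is strong.
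\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Part (1) is Proposition~\ref{Prop:AEC}. Let $G$ be an eventual equivalence from $\Kcal_\kappa$ to an $L_{\infty,\kappa}$-category. By Proposition~\ref{Prop:continuity}, Corollary~\ref{Cor:notfull} applies to $G$. An elementary embedding is a morphism in both types (a) and (b), so $G$ is not full, a contradiction.
\end{proof}

\begin{npar}
The corollary also applies to the unit $\mathcal{A}\to\Pt_\kappa\Scott_\kappa\mathcal{A}$ of the Scott adjunction of Di Liberti and Henry \cite[\S\S2--3]{Henry}, for $\mathcal{A}=(\Kcal_\kappa)_{\geqslant\lambda}$. This functor preserves $\kappa$-directed colimits, which are computed sortwise in the target. It is faithful, since the underlying set functor is an object of $\Scott_\kappa\mathcal{A}$. Hence it is not full, whatever $\lambda$ is. For $Set^m_{\geqslant\lambda}$ and $\kappa=\omega$, by contrast, the unit is the full inclusion into $Set^m_{\geqslant\omega}$.
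\end{npar}

\section{Convergence of the embeddings $m_{b_\beta}$}\label{sec:computing}

This section proves Proposition~\ref{Prop:limit}. The idea is as follows. If $m_{b_\beta}e$ kept changing, then $e$ would be sensitive to $\kappa$ disjoint intervals of columns. A single strong embedding can place these intervals on $\kappa$ different new rows. The image of $e$ would then depend on all of these rows, and (C2) forbids this.

\begin{proof}[Proof of Proposition~\ref{Prop:limit}]
For $b,b'\in B$ write $b\sim b'$ when $m_be=m_{b'}e$. By \eqref{eq:equivariance} this equivalence relation is invariant under $\Gamma$, and in particular under translations by $B$.

Suppose that the class of $b_\beta$ is not eventually constant. As $\kappa$ is regular, there are pairwise disjoint intervals $[\beta_i,\gamma_i)$, for $i<\kappa$, with $b_{\beta_i}\not\sim b_{\gamma_i}$. Their indicator functions $c_i=b_{\gamma_i}-b_{\beta_i}$ satisfy $c_i\not\sim0$.

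Let $Z=\{z_i\mid i<\kappa\}$ be a set of new rows. Let $m:M(X)\to M(X\sqcup Z)$ be given by the inclusion of rows, trivial $g_x$, and the trace $c_i$ on $z_i$. The intervals are disjoint, so the finiteness condition of Lemma~\ref{lemma:embeddings} holds, and $m$ is a strong embedding.

The structure $M(X\sqcup Z)$ is the $\kappa$-directed union of its standard submodels $M(X\sqcup S)$, for $\kappa$-small $S\subset Z$. By Proposition~\ref{Prop:AEC} and (C2), the element $me$ comes from some $G(M(X\sqcup S))$. Choose $z_i\notin S$, and let $\rho$ be the automorphism of $M(X\sqcup Z)$ that multiplies the row $z_i$ by $-1$. It is the identity on $M(X\sqcup S)$, so $\rho me=me$.

Let $\tau$ be the automorphism that translates the row $z_k$ by $-c_k$ for every $k\neq i$; it exists because the intervals are disjoint. Let $\iota:M(X^+)\to M(X\sqcup Z)$ be the standard embedding that fixes $X$ and sends $*$ to $z_i$. Then
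\[ \tau m=\iota m_{c_i}\qquad\text{and}\qquad\tau\rho m=\iota m_{-c_i}. \]
The map $G(\iota)$ is injective by (C3), so $c_i\sim-c_i$. Translating by $-c_i$ gives $0\sim-2c_i=c_i$, a contradiction.
\end{proof}

\section{The large models of an arbitrary class}\label{sec:tails}

We deduce Theorem~\ref{Th:tails} from a L\"owenheim--Skolem property that does not depend on the size of the axiomatization. Let $Lin$ be the category of linear orders and embeddings.

\begin{prop}\label{Prop:small}
Let $\Kcal$ be an AEC, and let $E:Lin\to\Kcal$ be a functor that preserves directed colimits and satisfies $|E(I)|\geqslant|I|$. Let $\Kcal'\subset\Kcal$ be a full subcategory, closed under isomorphism, that contains all sufficiently large models. If $\Kcal'$ is $\kappa$-axiomatizable, then some member of $\Kcal'$ embeds strongly in $E(I)$ for an order $I$ of cardinality $\kappa$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Th:tails}]
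One direction is \ref{par:positive}. For the other, an AEC with arbitrarily large models has Ehrenfeucht--Mostowski models \cite[Claim 0.6]{Shelah}. These give a functor $E:Lin\to\Kcal$ preserving directed colimits with $|I|\leqslant|E(I)|\leqslant|I|+\LS(\Kcal)$. If $\Kcal_{\geqslant\lambda}$ is $\kappa$-axiomatizable, Proposition~\ref{Prop:small} gives $\lambda\leqslant\kappa+\LS(\Kcal)$, and so $\lambda\leqslant\kappa$.
\end{proof}

Taking for $E(I)$ the vector space with basis $I$, one also recovers Henry's statement on spaces of dimension at least $\lambda$, over a field of any size.

\begin{npar}
We will index models by well-orders, because every $\kappa$-small well-order is an initial segment of $\kappa$. This is what avoids assumptions on cardinal arithmetic. Well-orders are rigid, however, and (C2) requires isomorphisms. We obtain them from the familiar device of ordering finite sequences lexicographically.

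Write $Q^*$ for the reverse of an order $Q$, and $Q\times I$ for the ordered sum of $Q$ copies of $I$. For a set $S$ of ordinals, let $\Lambda(S)$ be the set of finite sequences of symbols $+\xi$ and $-\xi$ with $\xi\in S$. We pad each sequence on the right with a symbol $\circ$, and compare sequences lexicographically using
\[ \dots<-1<-0<\circ<+0<+1<\cdots. \]
Thus $\Lambda(S)\cong S^*\times\Lambda(S)+1+S\times\Lambda(S)$. The construction is functorial for strictly increasing maps, and it preserves directed unions.
\end{npar}

\begin{lemma}\label{lemma:order}
Let $\mu$ be an infinite regular cardinal and $\Lambda=\Lambda(\mu)$.
\begin{enumerate}
\item $\mu\times\Lambda\cong\Lambda$, and $\gamma\times\Lambda+\Lambda\cong\Lambda$ for all $\gamma<\mu$.
\item If $j:\mu\to\mu$ is strictly increasing and $S\subset\mu$ has size less than $\mu$, then $\Lambda(j)$ agrees on $\Lambda(S)$ with an automorphism of $\Lambda$.
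\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lindenbaum's theorem \cite[Ch.~1]{Rosenstein}, two orders are isomorphic if the first is isomorphic to an initial segment of the second and the second to a final segment of the first. This applies to $\Lambda$ and $\mu\times\Lambda$. The second claim follows from $\gamma+\mu=\mu$. Since $\Lambda^*\cong\Lambda$, the reversed statements hold too.

(2) Call a \emph{frame} an order $\gamma\times\Lambda+\Lambda+\delta^*\times\Lambda$, where $\gamma,\delta<\mu$, with the subset $\Lambda(S)$ of its middle term marked. A frame $W$ decomposes as
\[ W=W^-+\sum_{\xi\in S^*}W_{-\xi}+1+\sum_{\xi\in S}W_{+\xi}+W^+. \]
Here $1$ is the empty sequence of the middle term. The set $W_{\pm\xi}$ consists of the sequences of the middle term that begin with a symbol $\pm\eta$ such that $\xi$ is the least element of $S$ with $\xi\geqslant\eta$. Each $W_{\pm\xi}$ is again a frame. The two ends contain no marked element. As $S$ is bounded in $\mu$, part (1) gives
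\[ W^-\cong\gamma\times\Lambda+\mu^*\times\Lambda\cong\Lambda,\qquad W^+\cong\mu\times\Lambda+\delta^*\times\Lambda\cong\Lambda. \]

Start with $W=\Lambda$ and iterate. This attaches to each $s\in\Lambda(S)$ a frame $W_s\subset\Lambda$ with central element $s$. Every sequence in $W_s$ is at least as long as $s$, so each element of $\Lambda$ drops out after finitely many steps. Hence the ends $W_s^\pm$ partition $\Lambda\setminus\Lambda(S)$ into convex copies of $\Lambda$. Their positions relative to each other and to $\Lambda(S)$ depend only on the order type of $S$. Doing the same for $j(S)$, we extend $\Lambda(S)\to\Lambda(j(S))$ to an automorphism one end at a time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:small}]
Let $G:\Kcal'\to\Mcal$ be an equivalence with an $L_{\infty,\kappa}$-category. Take $\theta$ from Proposition~\ref{Prop:continuity}, and let $\mu=\theta^+$. For $S\subset\mu$ put $H(S)=E(\Lambda(S))$, regarded as a strong submodel of $H(\mu)$. Each element of $H(\mu)$ lies in $H(S)$ for some finite $S$.

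Let $J$ be the monoid of strictly increasing maps $\mu\to\mu$. By Lemma~\ref{lemma:order}, it acts on $H(\mu)$ by $\theta$-locally invertible maps. So it acts on $N=G(H(\mu))$ by elementary embeddings. Let $J_\beta$ consist of the maps that are the identity on $\beta$, and let $N_\beta$ be the set of elements of $N$ fixed by all of $J_\beta$.

\smallskip
\emph{Claim. For each $\gamma<\kappa$ and each $\kappa$-small tuple $\bar e$ in $N$, there are $i\in J_\gamma$, $\sigma<\kappa$ and a tuple $\bar e_0$ in $N_\sigma$ with $i\bar e_0=\bar e$.}
\smallskip

By (C1), $\bar e$ lies in $N_\beta$ for some $\beta$ with $\kappa\leqslant\beta<\mu$. Now $H(\mu)$ is the $\kappa$-directed union of the $H(S\cup[\beta,\mu))$, for $\kappa$-small $S$ with $\gamma\subset S\subset\beta$. All these index sets have order type $\mu$, so the inclusions are isomorphic to maps given by elements of $J$. By (C2) we get $\bar e=i\bar e_0$, where $i\in J_\gamma$ enumerates one of the sets $S\cup[\beta,\mu)$.

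Let $\sigma<\kappa$ be the order type of $S$. Given $j\in J_\sigma$, let $j'\in J_\beta$ be equal to $iji^{-1}$ on $[\beta,\mu)$. Then $j'i=ij$, so $ij\bar e_0=j'\bar e=\bar e=i\bar e_0$. Since $i$ acts injectively, $j\bar e_0=\bar e_0$. This proves the claim.

Put $N'=\bigcup_{\sigma<\kappa}N_\sigma$. A $\kappa$-small tuple $\bar a$ in $N'$ lies in some $N_\gamma$ with $\gamma<\kappa$. If $N\models\psi(\bar a,\bar e)$, take $i$ and $\bar e_0$ from the claim. As $i$ is elementary and fixes $\bar a$, we have $N\models\psi(\bar a,\bar e_0)$. By the Tarski--Vaught test, $N'$ is an elementary substructure of $N$.

The inclusion of $N'$ is therefore, up to isomorphism, $G(n)$ for some $n:M\to H(\mu)$ with $M\in\Kcal'$. As $G$ is faithful, $J_\kappa$ fixes the image of $n$ pointwise. Let $a$ be in this image, say $a\in H(S)$ with $S$ finite. Choose $i\in J_\kappa$ that maps the ordinal $\kappa+\omega$ onto a superset of $S$. Then $a=ia_0$ for some $a_0\in H(\kappa+\omega)$. Also $a=ia$, so $a=a_0$. By coherence, $n$ factors through a strong embedding into $E(\Lambda(\kappa+\omega))$, and $\Lambda(\kappa+\omega)$ has cardinality $\kappa$.
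\end{proof}

\section{Generalizations}\label{sec:generalizations}

We now allow an arbitrary strong substructure relation on the target, and prove Theorem~\ref{Th:objects}. A single bad elementary embedding is no longer a contradiction, so we assemble many of them into a bad object.

\begin{npar}\label{par:setup}
Let $G$ be an eventual equivalence from $\Kcal$ to an AEC $\Kcal'$, where $\Kcal$ is $\Ocal_\kappa$ or $\Kcal_\omega$. The size of $G(M)$ tends to infinity with that of $M$. So we can fix $\theta\geqslant\kappa+\LS(\Kcal')$ such that, for $|M|\geqslant\theta$, the model $G(M)$ is defined and all its strong extensions are in the essential image of $G$. As in the proof of \eqref{eq:union}, $G$ then preserves all directed unions in $\Kcal_{\geqslant\theta}$. In particular it is weakly $\kappa$-continuous. We begin with $\Kcal=\Ocal_\kappa$, where every element has a bounded support.
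\end{npar}

\begin{lemma}\label{lemma:bounded}
Let $I\in\Ocal_\kappa$ have a proper initial segment of size at least $\theta$, and let $e\in G(I)$. There is $a\in I$ such that $me=m'e$ for all cofinal embeddings $m,m':I\to I'$ that agree on $(-\infty,a]$.
\end{lemma}

\begin{proof}
For cofinal $C\subset I$, the order $I$ is the directed union of the cofinal suborders $(-\infty,c]\cup C$. Hence:
\begin{equation}\label{eq:cofinal}
\text{for large $c\in C$, $me$ depends only on the restriction of $m$ to $(-\infty,c]\cup C$.}
\end{equation}

First, there is $a$ such that $me=m'e$ whenever $m$ and $m'$ agree outside an interval $(a,a')$ with $a'\in I$. Otherwise we could choose an increasing cofinal sequence $(a_i)_{i<\kappa}$ and pairs $m_i,m_i'$ that agree outside $(a_i,a_{i+1})$ and satisfy $m_ie\neq m_i'e$. For large $i$ this contradicts \eqref{eq:cofinal} with $C=\{a_i\mid i<\kappa\}$.

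Next, suppose that $m$ and $m'$ agree on $(-\infty,a]$ and on a cofinal set $C$. Take $c>a$ as in \eqref{eq:cofinal}, and let $m''$ equal $m$ up to $c$ and $m'$ from $c$ on. Then $me=m''e$ by \eqref{eq:cofinal}, and $m''e=m'e$ by the choice of $a$.

Finally, suppose only that $m$ and $m'$ agree on $(-\infty,a]$. Choose a cofinal sequence $a<c_0<d_0<c_1<d_1<\cdots$ of length $\kappa$ with
\[ m(c_0)<m'(d_0)<m(c_1)<m'(d_1)<\cdots. \]
The partial map $p$ equal to $m$ on $(-\infty,a]$ and on the $c_i$, and to $m'$ on the $d_i$, is strictly increasing. Amalgamating $I$ and $I'$ along $p$ gives cofinal embeddings $k:I'\to I''$ and $m'':I\to I''$ with $m''$ extending $kp$. By the previous case $kme=m''e=km'e$, and $G(k)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:objects} for $\Ocal_\kappa$]
Let $\mu>\theta$ be any regular cardinal that bounds $|G(I)|$ for all $I$ of size $\theta$. An order $I\in\Ocal_\kappa$ of size $\mu$ is a directed union of $\mu$ cofinal suborders of size $\theta$, so $|G(I)|\leqslant\mu$.

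Put $\Lambda=\Lambda(\mu)$ and $I_\delta=\delta\times\Lambda$ for $\delta<\mu^+$. A limit ordinal $\delta$ is a sum of $\cf\delta$ smaller successor ordinals. So by Lemma~\ref{lemma:order}(1) and induction, $I_\delta\cong\Lambda$ for successor $\delta$, and $I_\delta\cong(\cf\delta)\times\Lambda$ for limit $\delta$. Let $\Delta=\{\delta<\mu^+\mid\cf\delta=\kappa\}$. For $\delta\leqslant\delta'$ in $\Delta$ and $\beta<\delta$, there is an isomorphism $u:I_\delta\to I_{\delta'}$ that is the identity on $I_\beta$, because both remainders are isomorphic to $\kappa\times\Lambda$.

Say that $\beta<\delta$ \emph{supports} $e\in G(I_\delta)$ if $me$ depends only on the restriction of $m$ to $I_\beta$. By Lemma~\ref{lemma:bounded} each $e$ has a support $\beta$. Put $\ell_{\delta\delta'}(e)=ue$, with $u$ as above. This is independent of the choices, and $\beta$ still supports $ue$, so the maps $\ell_{\delta\delta'}$ compose. They are elementary, since a $\kappa$-small tuple has a common support. Moreover, an element $e'$ of $G(I_{\delta'})$ supported by some $\beta<\delta$ equals $\ell_{\delta\delta'}(u^{-1}e')$.

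We thus have an elementary chain of structures $N_\delta\cong G(I_\delta)$, for $\delta\in\Delta$, which is continuous at those limit points of $\Delta$ that lie in $\Delta$. Its union $N$ is an elementary extension of each $N_\delta$. We show that $N\notin\Kcal'$.

Suppose that $N\in\Kcal'$. Starting above any given index, choose a strictly increasing sequence $(\delta_i)_{i<\kappa}$ in $\Delta$ and $P_i\leqslant N$ of size at most $\mu$ with $N_{\delta_i}\subset P_i\subset N_{\delta_{i+1}}$. For $\delta=\sup\delta_i$ we get $N_\delta=\bigcup P_i\leqslant N$. Doing this twice and using coherence, we find $\delta<\delta'$ with $N_\delta\leqslant N_{\delta'}$. So $\ell_{\delta\delta'}=G(n)$ for a cofinal embedding $n:I_\delta\to I_{\delta'}$.

Define $m,m':I_{\delta'}\to I_{\delta'}\times2$ by $m(t)=(t,0)$, and by $m'(t)=(t,0)$ on $I_\delta$ and $m'(t)=(t,1)$ elsewhere. Every element of the image of $\ell_{\delta\delta'}$ has a support below $\delta$, so $G(mn)=G(m'n)$. Hence $mn=m'n$, and $n$ takes its values in $I_\delta$. This is impossible, as $n$ is cofinal.
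\end{proof}

\begin{npar}\label{par:facts}
We turn to $\Kcal=\Kcal_\omega$. The functor $F(X)=G(M(X))$ on $Set^m_{\geqslant\theta}$ preserves directed colimits. Henry identified the set-valued functors of this kind with the objects of the Schanuel topos \cite[Cor.~4.8]{Henry}. Consequently each $e\in F(X)$ has a least finite support $\supp(e)\subset X$, and this support commutes with injections. For $Y\subset X$ of size at least $\theta$, we have $e\in F(Y)$ if and only if $\supp(e)\subset Y$.

We also need two facts about $\Pi=\Sym(T)$, where $|T|>2^{\aleph_0}$.
\begin{itemize}
\item Every action of $\Pi$ on a countable set is trivial. Indeed, the elements of a proper normal subgroup move fewer than $|T|$ points \cite{Baer}, so its index is at least $|T|$.
\item Every isometric action of $\Pi$ on a metric space has bounded orbits \cite{Bergman,Cornulier}.
\end{itemize}
\end{npar}

\begin{lemma}\label{lemma:fixed}
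Every action of $\Pi$ on $M(X)\in\Kcal_\omega$ is conjugate, by an automorphism of $M(X)$, to an action fixing all the column sections $(\alpha,0)$.
\end{lemma}

\begin{proof}
If a countable set of rows is invariant, then $\Pi$ fixes these rows and all their points and row sections. We use this twice.

Fix $\alpha$, and let $P$ be the set of points of column $\alpha$. Identify each section of this column with the indicator function of its set of points. These functions lie in a single coset of $\ell^2(P)$ in $\mathbb{R}^P$, on which $\Pi$ acts isometrically. Orbits are bounded, so the circumcentre $c$ of an orbit is a fixed point. The set $\{p\in P\mid c(p)>1/2\}$ is invariant and differs from the zero section in finitely many points. The rows on which it does not have exactly one point form a finite invariant set. Correcting it on these rows gives an invariant column section $(\alpha,u_\alpha)$.

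Put $h_x=(u_\alpha(x))_{\alpha<\omega}$. The rows with $h_x\notin B$ form a countable set. This set is invariant, since it consists of the rows where no row section meets all the $(\alpha,u_\alpha)$. So the $u_\alpha$ remain invariant when we set them to $0$ on these rows. Now every $h_x$ is in $B$, and translating each row $x$ by $h_x$ is an automorphism that takes $(\alpha,0)$ to $(\alpha,u_\alpha)$ for all $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:objects} for $\Kcal_\omega$]
Take $X_0$, disjoint from $T$, so large that $|X_0|>\theta$, that $|F(X_0)|>|F(\theta)|$, and that every model of $\Kcal'$ of size at least $|F(X_0)|$ is isomorphic to some $F(X)$.

For $\beta<\omega$ and an injection $j:S\to S'$ between finite subsets of $T$, let
\[ m_j^\beta:M(X_0\sqcup S)\to M(X_0\sqcup S') \]
be given by $\mathrm{id}\sqcup j$ on rows, trivial $g_x$, and the trace $b_\beta$ on every new row. This is functorial in $j$. It is a composite of maps $m_{b_\beta}$ and of a standard isomorphism independent of $\beta$. By Proposition~\ref{Prop:limit} and Corollary~\ref{Cor:notfull}, the $G(m_j^\beta)$ converge pointwise to an elementary embedding $\ell_j$, again functorial in $j$.

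Let $N$ be the directed colimit of the $F(X_0\sqcup S)$ along the maps $\ell_j$ for inclusions $j$, and let $N_S$ be the image of $F(X_0\sqcup S)$. Then $N$ is an elementary extension of $F(X_0)$, and $\Pi$ acts on $N$ by functoriality.

\smallskip
\emph{Claim. $N_S$ is the set of fixed points of $\Pi_S=\Sym(T\setminus S)$.}
\smallskip

Clearly $\Pi_S$ fixes $N_S$. Let $e\in F(X_0\sqcup S')$, with $S'\supset S$, represent a fixed point. Choose $\pi\in\Pi_S$ with $\pi S'\cap S'=S$. Let $i,j:S'\to S'\cup\pi S'$ be the inclusion and the restriction of $\pi$. Then $m_i^\beta e=m_j^\beta e$ for large $\beta$.

Let $\tau_\beta$ translate every row outside $X_0\sqcup S$ by $b_\beta$. Conjugation by $\tau_\beta$ turns the standard embeddings given by $i$ and $j$ into $m_i^\beta$ and $m_j^\beta$. So for large $\beta$ these standard embeddings agree on $e_\beta=\tau_\beta^{-1}e$. It follows that $\supp(e_\beta)\subset X_0\sqcup S$.

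These $e_\beta$ are therefore fixed by the automorphism $\rho$ that multiplies the rows in $S'\setminus S$ by $-1$. For large $\beta,\gamma$, put $\tau=\tau_\beta^{-1}\tau_\gamma$. Then
\[ \tau e_\gamma=e_\beta=\rho\tau\rho\, e_\gamma=\tau^{-1}e_\gamma. \]
Since $\tau^3=1$, we get $e_\beta=e_\gamma$. Let $e'\in F(X_0\sqcup S)$ be this common value, and let $k:S\to S'$ be the inclusion. Then $e=m_k^\beta e'$ for large $\beta$, so $e=\ell_k(e')$. This proves the claim.

Suppose that $N\in\Kcal'$, and identify $N$ with some $F(X)$. Since $G$ is fully faithful, the action of $\Pi$ comes from an action on $M(X)$. By Lemma~\ref{lemma:fixed} we may assume that it fixes the sections $(\alpha,0)$. Then $\pi M(Y)=M(\pi Y)$ for all $Y\subset X$, and so $\supp(\pi e)=\pi\supp(e)$.

Let $X_S\subset X$ be the set of rows fixed by $\Pi_S$. The support of an element of $N_S$ is a finite $\Pi_S$-invariant set, so it lies in $X_S$. As $|N_S|>|F(\theta)|$, this forces $|X_S|\geqslant\theta$, and $N_S\subset F(X_S)$. Conversely, $\Pi_S$ fixes $M(X_S)$ pointwise, so the claim gives $N_S=F(X_S)$.

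In particular $N_\emptyset\leqslant N_{\{t\}}$ for $t\in T$. So the map $\ell:F(X_0)\to F(X_0\sqcup\{t\})$ is a morphism of $\Kcal'$, and hence is of the form $G(n)$. This contradicts Corollary~\ref{Cor:notfull}.
\end{proof}

For uncountable $\kappa$, we do not know whether $\Ocal_\kappa$ can be replaced in Theorem~\ref{Th:objects} by a class that is categorical in all cardinals $\geqslant\kappa$.

\end{document}
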